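# The Minimax Second-Order Asymptotics of Joint Source-Channel Coding for Arbitrary Sources and Additive Channels with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossy transmission of a real source over an additive noise channel when only power bounds are known. For a memoryless source and noise with finite sixth moments, Zhou, Tan and Motani found the dispersion of a nearest neighbor scheme. It grows without bound with the fourth moments. We determine the best worst-case second-order rate over *all* codes, for every excess-distortion probability, without assuming independence, stationarity or any moment beyond the second. If the conditional second moment of each letter is bounded, the Gaussian pair is the worst case. If only the sums of these conditional moments are bounded, it is not, and the normal approximation is replaced by the value of a Brownian optimal stopping problem. The moderate deviations constant is the Gaussian one in both cases. A single scheme, built from spherical codebooks and companders, attains all these limits. On every fixed non-Gaussian memoryless pair, it outperforms the nearest neighbor scheme already in the first order.

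## I. Introduction

A joint source-channel code carries $k$ source symbols over $n$ channel uses, and fails when the distortion exceeds a level $D$. Shannon [1] identified the largest ratio $k/n$ at which failure can be made unlikely. For a unit-power Gaussian source and a Gaussian channel with signal-to-noise ratio $P$, it is
$$\rho^*=\mathsf C/\mathsf R,\qquad \mathsf C=\tfrac12\log(1+P),\qquad \mathsf R=\tfrac12\log(1/D).$$
Two theorems of Lapidoth [2], [3] imply that Gaussian codebooks with nearest neighbor (NN) rules attain $\rho^*$ for every ergodic source and noise of the same powers. To first order, the Gaussian pair is therefore the worst case.

Zhou, Tan and Motani [4] refined the analysis of NN rules, building on [5], [6]. Consider a unit-power memoryless source and noise with fourth moments $\zeta_{\rm s},\zeta_{\rm c}$ and finite sixth moments. At excess-distortion probability $\varepsilon$, their NN-JSCC scheme with a spherical channel codebook carries $n\rho^*-\sqrt{n\mathsf V_{\rm NN}}\,Q^{-1}(\varepsilon)+o(\sqrt n)$ symbols, where
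$$\mathsf V_{\rm NN}=\frac1{\mathsf R^2}\left(\frac{\rho^*(\zeta_{\rm s}-1)}4+\frac{P^2(\zeta_{\rm c}-1)+4P}{4(P+1)^2}\right).\tag{1}$$
This is exact for their ensemble, but it is not a limit on other codes. Moreover, (1) is unbounded at fixed powers, so it gives no second-order guarantee to a designer who knows only the powers. We find the best such guarantee.

### A. Main Contributions and Related Works

1. We determine the minimax second-order rate, with a converse for all codes, over classes of dependent, nonstationary and heavy-tailed laws. Under letterwise power bounds, it equals the Gaussian rate of Kostina and Verdú [7]. The remainder in our achievability bound is $\frac12\log n+O(1)$ nats, uniformly over the class. The remainder for the Gaussian pair in [7, Theorem 19] is $\log n+\log\log n+O(1)$. Recent work on such remainders, for other channel models, includes [8], [9].

2. Under blockwise power bounds, we obtain a non-Gaussian limit. This class contains all individual sequences of bounded energy, as in the Gaussian arbitrarily varying channel [10]. Controlled diffusions also arise in the feedback codes of Wagner, Shende and Altuğ [11], where the encoder controls the variance, and in Peng's central limit theorem [12]. Here the adversary controls the variance, and no bound on that variance is assumed. The code enforces one.

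3. We find the minimax moderate deviations constant without the exponential moment assumptions of [4, Theorem 2]. We also show that our scheme exceeds the rate $\rho^*$ on every fixed non-Gaussian memoryless pair.

### B. Organization of the Rest of the Paper

Section II describes the model and the scheme, and Section III states the results. Sections IV and V prove the second-order and moderate deviations results. The appendices contain the supporting estimates.

## II. The Joint Source-Channel Coding Setup

### A. Notation

Logarithms are natural, $Q$ is the standard normal tail, and $H_j$ is the probabilists' Hermite polynomial of degree $j$. Scalar functions act on vectors coordinatewise. The positive constants $c,K$ may change from line to line. They depend only on $P$ and $D$ unless stated otherwise.

Let $\mathbb S_m=\{x\in\mathbb R^m:\|x\|^2=m\}$ and $x^\circ=\sqrt m\,x/\|x\|$, with $0^\circ=(1,\dots,1)$. We write $\angle(x,y)$ for the angle between $x^\circ$ and $y^\circ$. A cap of half-angle $\theta$ has normalized measure $\Omega_m(\theta)=\int_0^\theta\sin^{m-2}\big/\int_0^\pi\sin^{m-2}$. The denominator has order $m^{-1/2}$, so for $m\ge3$ and $0<\theta<\pi/2$,
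$$\frac{c\sin^{m-1}\theta}{\sqrt m}\le\Omega_m(\theta)\le\frac{K\sin^{m-1}\theta}{\sqrt m\cos\theta}.\tag{2}$$

### B. System Model

We scale the source and noise power bounds to one, and fix $P>0$ and $D\in(0,1)$. The source is $S\in\mathbb R^k$ and the channel is $Y=X+Z\in\mathbb R^n$. Put
$$W=(S_1,\dots,S_k,Z_1,\dots,Z_n),\qquad e_i=\mathsf E[W_i^2\mid W_1,\dots,W_{i-1}].$$
We consider four classes of laws of $W$.

- $\mathcal P_{\rm blk}$: almost surely, $\sum_{i\le k}e_i\le k$ and $\sum_{i>k}e_i\le n$.
- $\mathcal P_{\rm let}$: almost surely, $e_i\le1$ for every $i$.
- $\mathcal P_{\rm ind}$: the laws in $\mathcal P_{\rm blk}$ with independent coordinates.
- $\mathcal P_{\rm iid}$: $S$ and $Z$ are independent i.i.d. sequences with second moments at most one.

The first class contains the other three. The last contains every pair considered in [4].

A *$(k,n)$-code* is a random pair of measurable maps $\mathrm{enc}:\mathbb R^k\to\mathbb R^n$ and $\mathrm{dec}:\mathbb R^n\to\mathbb R^k$, independent of $W$, with $\|\mathrm{enc}(s)\|^2\le nP$ for all $s$. Its excess-distortion probability is
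$$\mathrm P_{\rm e}=\Pr\{\|S-\mathrm{dec}(\mathrm{enc}(S)+Z)\|^2>kD\}.$$
As in [2]–[4], this includes an average over the code.

Our scheme uses two weighted families in each dimension $m\in\{k,n\}$. Let $\omega(l)=1/(4+4l^2)$, so that $\sum_{l\in\mathbb Z}\omega(l)<1$. A *shift* is a vector $b\in\mathbb Z^m$. If it has $\nu$ nonzero entries, its weight is
$$w(b)=\omega(\nu)\binom m\nu^{-1}\prod_{i:b_i\ne0}\omega(b_i).\tag{3}$$
For integers $j,L\ge1$, let $\psi_{j,L}(u)$ be $H_{j-1}$ evaluated at $u$ clipped to $[-L,L]$. Let $\psi_{j,0}=H_{j-1}$. The *compander* with parameters $(j,L,t)$, where $L\ge0$ and $t\in\mathbb Z$, and its weight are
$$F(u)=u+\frac t{\sqrt m}\psi_{j,L}(u),\qquad w(F)=\omega(j)\omega(L)\omega(t).\tag{4}$$
Each family has total weight at most one.

**Definition 1.** The *companded scheme* has the following components.

1. There are independent codewords $X(i)$ and $\hat S(i)$ for $i=1,2,\dots$. Each $X(i)$ is uniform on $\sqrt P\,\mathbb S_n$. To generate $\hat S(i)$, draw $U$ uniformly from $\mathbb S_k$. Independently draw a shift $b$, a compander $F$ and an integer $l$, with probability proportional to $w(b)w(F)\omega(l)$. Set
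$$\hat S(i)=b+\big(\sqrt{k(1-D)}+l\big)\,F(U)^\circ/\sqrt k.\tag{5}$$
2. The encoder sends $X(I)$, where $I$ is the first index with $\|S-\hat S(I)\|^2\le kD$. It takes $I=1$ if there is none.
3. The decoder outputs $\hat S(i)$ for the unique minimizer $i$ of $\Xi(X(i),Y)/q(i)$, and outputs $0$ if there is none. Here
$$\Xi(x,y)=\inf_{b,F}\frac{\Omega_n\big(\angle(x,F((y-b)^\circ))\big)}{w(b)w(F)},\qquad q(i)=\frac{\exp(-|\log i-k\mathsf R|/\sqrt n)}{3\sqrt n\,i}.\tag{6}$$

The function $q$ is nonincreasing, and comparison with an integral gives $\sum_iq(i)\le1$.

### C. Motivation for and Remarks on the System Model

NN rules depend on the source and noise only through their energies, whose fluctuations are governed by fourth moments. In Definition 1, a shift removes an outlier at a cost much smaller than its energy. A compander turns a non-Gaussian empirical moment into a smaller angle. Thus the sequences that would increase (1) become easier to handle.

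The components have precedents. The weights $q(i)$ provide unequal error protection, as in [13], [14], [4]. Encoding by the first match is used in [15], [9]. Merging decoders through their pairwise error probabilities follows Feder and Lapidoth [16]; see also [17]. Nonlinear processing before NN decoding is studied in [18], and estimation from the output of a spherical source code in [19].

### D. Definitions

For $\dagger\in\{\rm iid,let,ind,blk\}$, let $\bar\varepsilon_\dagger(k,n)$ be the supremum of $\mathrm P_{\rm e}$ over $\mathcal P_\dagger$ for the companded scheme. Let $\varepsilon^*_\dagger(k,n)$ be the infimum of the same supremum over all $(k,n)$-codes.

**Definition 2.** Let $k^*_\dagger(n,\varepsilon)$ be the largest $k$ with $\varepsilon^*_\dagger(k,n)\le\varepsilon$. The *minimax second-order coding rate* is
$$L^*_\dagger(\varepsilon)=\lim_{n\to\infty}\frac{n\rho^*-k^*_\dagger(n,\varepsilon)}{\sqrt n}.$$

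## III. Main Results and Discussions

### A. Preliminaries

Define
$$\beta=\frac P{2(P+1)},\qquad v_0=\frac P{(P+1)^2},\qquad v_1=\frac{\rho^*}2+2\beta^2,\qquad v=v_0+v_1.\tag{7}$$
For the Gaussian pair, (1) equals $v/\mathsf R^2$. We also write
$$V_0=nv_0,\qquad V_1=\tfrac k2+2\beta^2n,\qquad V=V_0+V_1,\qquad\Theta=n\mathsf C-k\mathsf R-\tfrac12\log n.$$

Let $B$ be a standard Brownian motion. For $\alpha\in\mathbb R$, put
$$\begin{aligned}\Gamma_{\rm iid}(\alpha)&=\Gamma_{\rm let}(\alpha)=Q(\alpha/\sqrt v),\\ \Gamma_{\rm ind}(\alpha)&=\max\{Q(\alpha/\sqrt v),\,Q(\alpha/\sqrt{v_0})\},\\ \Gamma_{\rm blk}(\alpha)&=\sup_{\tau\le v_1}\mathsf E\,Q\Big(\frac{\alpha-B_\tau}{\sqrt{v_0}}\Big)=\sup_{\tau\le v_1}\Pr\{B_{\tau+v_0}>\alpha\}.\end{aligned}\tag{8}$$
Here $\tau$ ranges over stopping times of filtrations in which $B$ is a Brownian motion. Restricting $\tau$ to constants gives $\Gamma_{\rm ind}$, and $\tau=v_1$ gives $\Gamma_{\rm let}$. Each $\Gamma_\dagger$ is Lipschitz. Since $\mathsf EB_\tau^2\le v_1$ for all these $\tau$, each decreases strictly from $1$ to $0$.

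### B. Second-Order Asymptotics

**Theorem 1.** *Let $\dagger\in\{\rm iid,let,ind,blk\}$. If $(n\mathsf C-k_n\mathsf R)/\sqrt n\to\alpha\in\mathbb R$, then*
$$\lim_{n\to\infty}\varepsilon^*_\dagger(k_n,n)=\lim_{n\to\infty}\bar\varepsilon_\dagger(k_n,n)=\Gamma_\dagger(\alpha).\tag{9}$$
*For every $\varepsilon\in(0,1)$,*
$$L^*_\dagger(\varepsilon)=\Gamma_\dagger^{-1}(\varepsilon)/\mathsf R.\tag{10}$$

Under letterwise bounds we have a sharper estimate.

**Theorem 2.** *For all $k,n\ge3$,*
$$\bar\varepsilon_{\rm let}(k,n)\le Q\Big(\frac\Theta{\sqrt V}\Big)+\frac K{\sqrt n}\Big(1+\frac{\Theta^2}n\Big).\tag{11}$$
*For every $\varepsilon\in(0,1)$,*
$$-\frac{\log n}{2\mathsf R}-O(1)\le k^*_{\rm let}(n,\varepsilon)-n\rho^*+\frac{\sqrt{nv}}{\mathsf R}Q^{-1}(\varepsilon)\le O(1).\tag{12}$$

The next result compares the scheme with [4] on each fixed law.

**Theorem 3.** *Fix source and noise marginals with second moments at most one, not both $\mathcal N(0,1)$. For the corresponding memoryless pair, there is $\rho>\rho^*$ such that the companded scheme has $\mathrm P_{\rm e}\to0$ whenever $n\to\infty$ with $\rho^*/2\le k/n\le\rho$.*

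Theorems 1 and 2 are proved in Section IV, and Theorem 3 in Appendix E. We make four comments.

First, the companded scheme matches (1) on the Gaussian pair and has a strictly larger first-order rate on every other pair covered by [4]. In the worst case over those pairs, the second-order backoff of NN-JSCC is infinite for $\varepsilon<1/2$. For $\varepsilon>1/2$ it is $\sqrt{v_0}\,Q^{-1}(\varepsilon)/\mathsf R$, attained at $\zeta_{\rm s}=\zeta_{\rm c}=1$. Both values exceed the optimum $\sqrt v\,Q^{-1}(\varepsilon)/\mathsf R$.

Second, $\Gamma_{\rm let}<\Gamma_{\rm blk}\le2\Gamma_{\rm let}$ everywhere. For the strict inequality, stop at $v_1/2$ if $B_{v_1/2}>\alpha$, and at $v_1$ otherwise. The upper bound follows from the reflection principle. Hence, under blockwise bounds, the Gaussian pair is not the worst case for any $\varepsilon$.

Third, bounds on the unconditional second moments alone do not even preserve the first-order rate. Let $\varepsilon<1/2$. Take noise that is white Gaussian of power $1/(2\varepsilon)$ with probability $2\varepsilon$, and zero otherwise. For a Gaussian source, the strong converse limits the rate to $\log(1+2\varepsilon P)/(2\mathsf R)<\rho^*$.

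Finally, we do not determine the coefficient of $\log n$ in (12). The upper bound there is the Gaussian converse of [7]. For $\mathcal P_{\rm ind}$ and $\mathcal P_{\rm blk}$, our remainder is only $o(\sqrt n)$.

### C. Moderate Deviations

**Theorem 4.** *Let $\eta_n\to0$ and $\sqrt n\,\eta_n\to\infty$, and put $k_n=\lfloor n(\rho^*-\eta_n)\rfloor$. For each of the four classes,*
$$\lim_{n\to\infty}\frac{-\log\varepsilon^*_\dagger(k_n,n)}{n\eta_n^2}=\lim_{n\to\infty}\frac{-\log\bar\varepsilon_\dagger(k_n,n)}{n\eta_n^2}=\frac{\mathsf R^2}{2v}.$$

The proof is in Section V. By comparison, [4, Theorem 2] requires exponential moments of $S_1^2$ and $Z_1^2$, and $\eta_n\sqrt{n/\log n}\to\infty$. Its constant $1/(2\mathsf V_{\rm NN})$ can be arbitrarily small.

## IV. Proof of Second-Order Asymptotics (Theorems 1 and 2)

In all achievability arguments, $n$ is large and $\rho^*/2\le k/n\le2\rho^*$. The two *parts* of $W$ are the source, with length $m=k$ and subscript s, and the noise, with length $m=n$ and subscript c.

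### A. Preliminaries

*1) The gain of a compander.* Given $a\in\mathbb S_m$, let $N$ be uniform on $\mathbb S_m\cap a^\perp$, and set
$$U_\varphi=a\cos\varphi+N\sin\varphi.$$
Fix a compact interval $\mathcal J\subset(0,\pi/2)$, depending only on $P$ and $D$, that is large enough for Appendix B.

For $g\ge0$ and $h\ge5$, call $(a,N,\varphi)$ *$(g,h)$-good* if, for each $\theta\in\mathcal J$ and each sign, some compander with $w(F)\ge e^{-h}$ satisfies
$$\angle\big(U_{\varphi\pm\theta},F(U_\varphi)\big)\le\arcsin(e^{-g/m}\sin\theta).\tag{13}$$
Lowering $g$ or raising $h$ preserves goodness. The parameters $(1,0,0)$ give the identity, with weight $1/128$, so every triple is $(0,5)$-good.

**Lemma 5.** *(i) Let $T(a)=m^{-1/2}\sum_iH_4(a_i)$. There is $\Lambda=\Lambda(a,N)\ge1$ with $(\mathsf E\Lambda^2)^{1/2}\le\frac Km\sum_ia_i^8$ such that, for all $\varphi\in\mathcal J$ and integers $t\ge0$, the triple is $\big((ct|T(a)|-Kt^2\Lambda)^+,\,7+t\big)$-good.*

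*(ii) For each $j\ge1$ and $\delta>0$, there is $c_1>0$ such that the following holds for large $m$. Let $L$ be an integer with $1/c_1\le L\le\log^2m$, and suppose that*
$$\Big|\sum_iH_j(a_i)\Big|\ge\delta m,\qquad\sum_{i:|a_i|>L/2}a_i^{2j}\le m.$$
*Put $g=c_1m/L^{2j}$. For each $\varphi\in\mathcal J$, the triple is $(g,2\log m)$-good with probability at least $1-2e^{-g}$.*

The proof is in Appendix A.

*2) A bound for individual sequences.* Let $\mathrm P_{\rm e}(s,z)$ be the excess-distortion probability of the scheme given $W=(s,z)$. For shifts $b_{\rm s},b_{\rm c}$, define
$$p_{\rm s}=\|s-b_{\rm s}\|^2/k,\qquad a_{\rm s}=(s-b_{\rm s})^\circ,\qquad y_{\rm s}=\sqrt k\,(p_{\rm s}-1).$$
Define $p_{\rm c},a_{\rm c},y_{\rm c}$ likewise from $z-b_{\rm c}$ and $n$. With $p_0=(1+D)/2$ and $\bar p=\max\{p,p_0\}$, put
$$\Sigma=\tfrac k2(\bar p_{\rm s}-1)+\beta n(\bar p_{\rm c}-1)-2\log\big(w(b_{\rm s})w(b_{\rm c})\big).\tag{14}$$
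Let $G$ be one coordinate of a uniform point on $\mathbb S_n$, and let $\mathcal E$ be exponential with mean one. They are independent of each other, of $W$ and of $N$.

**Lemma 6.** *There is $c_0>0$ with the following property. Suppose that $p_{\rm s},p_{\rm c}\le2$ and that, for each $\varphi\in\mathcal J$:*

- *$(a_{\rm s},N,\varphi)$ is $(g_{\rm s},h)$-good with probability at least $1/2$, where $g_{\rm s}\le c_0k$ is nonrandom;*
- *$(a_{\rm c},N,\varphi)$ is $(g_{\rm c},h)$-good with probability at least $1-\zeta$, where $g_{\rm c}$ may depend on $N$, and $g_{\rm c}=0$ if $p_{\rm c}<p_0$.*

*Then*
$$\mathrm P_{\rm e}(s,z)\le\Pr\Big\{\Sigma-\frac{g_{\rm s}+g_{\rm c}}2+\sqrt{V_0}\,G+K\big(h+|y_{\rm s}|+|Gy_{\rm c}|+G^2\big)+\mathcal E\ge\Theta\Big\}+\zeta+2e^{-c_0n}.\tag{15}$$

The proof is in Appendix B. The shifts and gains belong to the analysis only, so they may be chosen as functions of $(s,z)$.

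We use two facts about $G$. Its even moments are at most the normal ones, so $\mathsf Ee^{uG}\le e^{u^2/2}$. Also, for $x\in\mathbb R$ and $0\le\lambda\le1$,
$$\Pr\{G+\lambda G^2\ge x\}\le Q(x)+K(\lambda+1/n).\tag{16}$$
Indeed, $G$ is within total variation $K/n$ of a standard normal [20], so it suffices to treat the normal case. If $G<x\le G+\lambda G^2$ and $\lambda|G|\le1/2$, then $|G|\ge2|x|/3$ and $G\in[x-4\lambda x^2,x]$. This event has probability at most $K\lambda$, as does $\{\lambda|G|>1/2\}$.

*3) Reduction to sequences with nearly Gaussian moments.* Let $\eta\to0$ with $\eta\ge n^{-1/2}$, and put $A=\log^2(1/\eta)$. Call $W_i$ an *outlier* if $W_i^2>A$, and let $\nu$ be the number of outliers. Choose $(b_{\rm s},b_{\rm c})$ to equal a nearest integer to $W_i$ at outliers, and zero elsewhere.

We have $\binom mr\le\eta^{-2r}e^{m\eta^2}$ and $1/\omega(r)\le4e^r$. At an outlier, $1/\omega(b_i)\le20W_i^2$. Hence
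$$-\log\big(w(b_{\rm s})w(b_{\rm c})\big)\le\Upsilon+4(1+\sqrt A)\nu,\qquad\Upsilon:=3+(k+n)\eta^2+\sum_i\log^+(\eta^2W_i^2).\tag{17}$$
The partial products of $(1+\eta^2W_i^2)e^{-\eta^2e_i}$ form a supermartingale. Thus every law in $\mathcal P_{\rm blk}$ satisfies
$$\mathsf Ee^\Upsilon\le\exp\{3+2(k+n)\eta^2\}.\tag{18}$$

Let $\xi_i=\min\{W_i^2,A\}$ and $\mu_i=\mathsf E[\xi_i\mid W_1,\dots,W_{i-1}]$. Put $\beta_i=1/2$ in the source part and $\beta_i=\beta$ in the noise part. Define
$$M=M_{\rm s}+M_{\rm c}=\sum_i\beta_i(\xi_i-1),\qquad\tilde M=\sum_i\beta_i(\xi_i-\mu_i).$$
Write $[M]$ and $[\tilde M]$ for the corresponding sums of squared terms. Since $\mu_i\le e_i$, each part of $M$ is at most the corresponding part of the martingale sum $\tilde M$.

The shifts reduce each outlier to magnitude at most $1/2$. By (17), if $p_{\rm s},p_{\rm c}\ge p_0$, then
$$\Sigma\le M+2\Upsilon-\beta A\nu/2.\tag{19}$$

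For small $\delta>0$, let $\mathcal G_\delta$ be the event that both parts satisfy
$$\Big|\frac1m\sum_i\xi_i^r-(2r-1)!!\Big|\le\delta,\qquad r=1,2,3,4.$$
On this event, for large $n$ and in both parts,
$$\nu\le Kn/A^4,\qquad|p-1|\le2\delta,\qquad\textstyle\sum_ia_i^8\le Km.\tag{20}$$
Put $\mathcal H_\delta=\mathcal G_\delta\cap\{[\tilde M]\le(1+4\delta)V_1\}$.

**Lemma 7.** *Fix a small $\delta>0$ and suppose that $|\Theta|\le n\sqrt\eta$. For large $n$, uniformly over $\mathcal P_{\rm blk}$,*
$$\mathsf E[\mathrm P_{\rm e}(W);\mathcal H_\delta^c]\le\exp(-n\eta^{3/2}).$$

The proof is in Appendix C. On $\mathcal H_\delta$, apply Lemma 6 with zero gains and use (19), (20). This gives
$$\mathrm P_{\rm e}\le\Pr\big\{\mathcal H_\delta,\ \tilde M+\sqrt{V_0}\,G+\mathcal R_1\ge\Theta\big\}+2\exp(-n\eta^{3/2}),\tag{21}$$
where $\mathcal R_1=2\Upsilon+\mathcal E+K\big(\delta\sqrt n(1+|G|)+G^2\big)$. The constant $K$ does not depend on $\delta$.

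### B. Achievability Proof

Throughout this subsection $\eta=n^{-1/2}$, so $\mathsf E\Upsilon\le K$ by (18).

*1) The classes $\mathcal P_{\rm blk}$ and $\mathcal P_{\rm ind}$.* Markov's inequality gives $\Pr\{\mathcal R_1>\sqrt{\delta n}\}\le K\sqrt\delta$. By (16) and (21), uniformly over the class,
$$\mathrm P_{\rm e}\le\mathsf E\Big[Q\Big(\frac{\alpha-\tilde M/\sqrt n}{\sqrt{v_0}}\Big);\ [\tilde M]\le(1+4\delta)V_1\Big]+K\sqrt\delta+o(1).$$

We use the Skorokhod embedding for martingales [21, Theorem 14.16]. A martingale starting at zero, with increments $d_i$, can be realized as $B_{\tau_i}$ for stopping times $0=\tau_0\le\tau_1\le\cdots$. Given the past, $\tau_i-\tau_{i-1}$ has mean $\mathsf E[d_i^2\mid d_1,\dots,d_{i-1}]$ and second moment at most $4\mathsf E[d_i^4\mid d_1,\dots,d_{i-1}]$.

Take $d_i=\beta_i(\xi_i-\mu_i)/\sqrt n$ and $\tau=\tau_{k+n}$. Both $\tau$ and $[\tilde M]/n$ differ from the sum of the conditional variances by terms of mean square $O(A^4/n)$. Outside an event of probability $o(1)$, the restriction on $[\tilde M]$ therefore implies $\tau\le v_1+K\delta$. Moreover,
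$$\mathsf E\,|B_{\tau\wedge(v_1+K\delta)}-B_{\tau\wedge v_1}|\le\sqrt{K\delta}.$$
It follows that
$$\mathrm P_{\rm e}\le\mathsf E\,Q\Big(\frac{\alpha-B_{\tau\wedge v_1}}{\sqrt{v_0}}\Big)+K\sqrt\delta+o(1).$$
Letting $n\to\infty$ and then $\delta\to0$ gives $\limsup\bar\varepsilon_{\rm blk}\le\Gamma_{\rm blk}(\alpha)$.

For independent coordinates, the conditional variances are constants. Then $\tau$ can be replaced by $\mathsf E\tau$ at cost $o(1)$, which gives $\limsup\bar\varepsilon_{\rm ind}\le\Gamma_{\rm ind}(\alpha)$.

*2) The class $\mathcal P_{\rm let}$.* We prove (11). This implies the remaining achievability claims in (9) and the lower bound in (12). The bound is trivial if $n$ is bounded or $|\Theta|>n^{3/4}$, so we may use Lemma 7.

Define
$$u(a,b)=Q\Big(\frac{\Theta-a}{\sqrt{V-b}}\Big),\qquad\mathcal R_2=1+\Upsilon+\frac{\Theta^2+(M_{\rm s}^+)^2+(M_{\rm c}^+)^2}n.$$
Fix a sufficiently small $\delta=\delta(P,D)$. On $\mathcal G_\delta$ we then have $|[M]-V_1|\le V_0/4$. Appendix D proves the pathwise inequality
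$$\mathrm P_{\rm e}(W)\le u(M,[M])+K\mathcal R_2/\sqrt n\qquad\text{on }\mathcal G_\delta.\tag{22}$$
Without companders, the leading term would be $u(M,V_1)$. Their gain pays for replacing $V_1$ by the observed quadratic variation, which makes this term an approximate supermartingale.

Let $\Delta_i=\beta_i(\xi_i-1)$, with partial sums $M_i$ and $[M]_i$. In $\mathcal P_{\rm let}$, each $\Delta_i$ has nonpositive conditional mean. Choose $K_1$ so that $\sum_i|\Delta_i|^3\le K_1n$ on $\mathcal G_\delta$. Let $i^*$ be the first index at which
$$[M]_i>V_1+V_0/4\qquad\text{or}\qquad\textstyle\sum_{l\le i}|\Delta_l|^3>K_1n,$$
with $i^*=k+n$ if there is none. Then $i^*=k+n$ on $\mathcal G_\delta$, and $V-[M]_{i^*}\ge V_0/2$ always.

Where $V-b\ge V_0/2$, we have
$$u_a\ge0,\qquad u_{aa}+2u_b=0,\qquad|\partial_a^i\partial_b^ju|\le Kn^{-i/2-j}\quad(i+j\le3).$$
Since $|\Delta_i|\le A$, Taylor expansion of $d\mapsto u(a+d,b+d^2)$ gives, for $i\le i^*$,
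$$u(M_i,[M]_i)-u(M_{i-1},[M]_{i-1})\le u_a(M_{i-1},[M]_{i-1})\,\Delta_i+Kn^{-3/2}|\Delta_i|^3.$$
Summing, taking expectations and using $u\ge0$, we obtain
$$\mathsf E[u(M,[M]);\mathcal G_\delta]\le u(0,0)+K/\sqrt n.$$

Similarly, sum the inequality $((a+d)^+)^2\le(a^+)^2+2a^+d+d^2$ over each part, up to $i^*$. This gives
$$\mathsf E[(M_{\rm s}^+)^2+(M_{\rm c}^+)^2;\mathcal G_\delta]\le\mathsf E[M]_{i^*}\le V.$$
Together with (22) and Lemma 7, these bounds prove (11).

### C. Converse Proof

The next lemma combines the change of measure of [7] with a spherical cap bound, as in [9]. For an arbitrary code, let $X'=\sqrt P\,X^\circ$ and $p=\|S\|^2/k$. Define
$$\jmath=\frac{k-1}2\log\frac pD,\qquad\bar\imath=n\mathsf C-\beta(\|Z\|^2-n)+\frac{\langle X',Z\rangle}{P+1}.$$

**Lemma 8.** *Suppose that the law of $W$ has density at most $\lambda$ with respect to the standard Gaussian law. For every code and every $\kappa\ge0$,*
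$$\mathrm P_{\rm e}\ge\Pr\{\jmath-\bar\imath\ge\kappa\}-\Pr\{p<p_0\}-\Pr\{\langle X',Z\rangle<-nP/2\}-K\lambda k^{-1/2}e^{-\kappa}.\tag{23}$$

*Proof.* Condition on the realization of the code. The log-likelihood ratio of $\mathcal N(X,I_n)$ against $\mathcal N(0,(1+P)I_n)$, evaluated at $Y$, is
$$\imath=n\mathsf C-\beta(\|Z\|^2-n)+\frac{2\langle X,Z\rangle+\|X\|^2-nP}{2(P+1)}.$$
Since $X=rX'$ with $0\le r\le1$, we have $\imath\le\bar\imath$ whenever $\langle X',Z\rangle\ge-nP/2$.

Under the Gaussian law, the event that decoding succeeds, $p\ge p_0$ and $\imath\le\jmath-\kappa$ has probability at most
$$e^{-\kappa}\,\mathsf E\big[e^\jmath;\ p\ge p_0,\ \|S-\mathrm{dec}(\bar Y)\|^2\le kD\big].$$
Here $\bar Y\sim\mathcal N(0,(1+P)I_n)$ is independent of $S$. Given $p$, a distortion ball meets the source sphere within a cap of half-angle $\arcsin\sqrt{D/p}$. By (2), the expectation is at most $Kk^{-1/2}$. Passing to the actual law multiplies the bound by at most $\lambda$. ∎

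*1) The Gaussian law.* Here $\bar\imath$ is independent of $S$. It is distributed as a sum of $n$ independent copies of $\mathsf C-\beta(Z_1^2-1)+\sqrt{v_0}Z_1$.

The Berry–Esseen theorem for $p$, applied at the threshold $e^{x\sqrt{2/k}}$, shows that $\sqrt{k/2}\log p$ is within Kolmogorov distance $K/\sqrt k$ of a standard normal. Apply the same theorem to $\bar\imath$, and take $\kappa=0$ in (23). For all $k\ge n\rho^*/2$, every code satisfies
$$\mathrm P_{\rm e}\ge Q\Big(\frac{n\mathsf C-k\mathsf R}{\sqrt V}\Big)-\frac K{\sqrt n}.\tag{24}$$
This proves the converse in (9) for $\mathcal P_{\rm iid}$ and $\mathcal P_{\rm let}$, and the upper bound in (12).

*2) Stopped Gaussian laws.* Fix $J$, and split each part into $J$ consecutive segments of nearly equal length. For a segment $l$ of length $m_l$, draw two versions, with all draws independent:

- a *free* version, which is standard Gaussian;
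- a *frozen* version, which is standard Gaussian conditioned to have energy in $[m_l-1,m_l]$.

The free versions define a random walk with $2J$ steps. Step $l$ is the free energy minus $m_l$, multiplied by $1/(2\sqrt n)$ in the source part and by $\beta/\sqrt n$ in the noise part. Stop this walk by a nonrandomized rule that maximizes the expected reward $Q((\alpha-x)/\sqrt{v_0})$ at the stopped position $x$. Form $W$ from the free versions up to the stopping index and the frozen versions afterwards.

Given all the frozen versions, the law of $W$ lies in $\mathcal P_{\rm blk}$. Indeed, the past determines whether a segment is free, and $e_i=1$ in a free segment while $e_i=W_i^2$ in a frozen one. The worst-case error of any code is therefore at least its error under this mixture.

Each conditioning event has probability at least $c/\sqrt n$. Hence (23) applies with $\lambda=(K\sqrt n)^{2J}$. Take $\kappa=n^{1/4}$, so that its last term vanishes.

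Let $r_l$ be the norms of the noise segments. Given $S$ and $(r_l)$, their directions are independent and uniform. We may thus write noise segment $l$ as $r_lZ'_l/\|Z'_l\|$, where $Z'=(Z'_l)$ is standard Gaussian and independent of $S$, $(r_l)$ and the code. Then $\langle X',Z'\rangle/(P+1)$ is $\mathcal N(0,V_0)$ and is independent of $(S,(r_l))$. Uniformly over codes,
$$\mathsf E\langle X',Z-Z'\rangle^2\le nP\sum_l\frac{\mathsf E(r_l-\|Z'_l\|)^2}{m_l}=O(1).$$
Also $\|S\|^2-k=O_{\Pr}(\sqrt n)$, so $\jmath=k\mathsf R+\frac12(\|S\|^2-k)+O_{\Pr}(1)$. The two subtracted probabilities in (23) vanish.

The frozen segments contribute $O(J)$ to the centered energies. Consequently $(\jmath-\bar\imath)/\sqrt n$ equals the stopped position, minus $\alpha$, plus an independent $\mathcal N(0,v_0)$ variable, up to $o_{\Pr}(1)$. Thus $\mathrm P_{\rm e}$ is at least the optimal expected reward minus $o(1)$.

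By the central limit theorem, the steps converge in Wasserstein-1 distance to centered normals whose variances sum to $v_1$. The reward is Lipschitz, and backward induction preserves its Lipschitz constant. The optimal reward therefore converges to that of Brownian motion stopped on the corresponding grid in $[0,v_1]$. Rounding a stopping time up to this grid changes its expected reward by at most $K/\sqrt J$. Letting $J\to\infty$ proves $\liminf\varepsilon^*_{\rm blk}\ge\Gamma_{\rm blk}(\alpha)$.

If instead every segment is frozen, the law is a mixture of point masses in $\mathcal P_{\rm ind}$. The same argument gives the lower bound $Q(\alpha/\sqrt{v_0})$. With (24), this proves the converse for $\mathcal P_{\rm ind}$.

We have proved (9), and the proof applies along any subsequence. By (24), $\varepsilon^*_\dagger\to1$ when $(n\mathsf C-k\mathsf R)/\sqrt n\to-\infty$. Since $\Gamma_\dagger$ is continuous and strictly decreasing, (10) follows. ∎

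## V. Proof of Moderate Deviations Asymptotics (Theorem 4)

Take $\eta=\eta_n$. Both $\Theta$ and $n\mathsf C-k\mathsf R$ are asymptotic to $\mathsf Rn\eta$. It suffices to prove achievability for $\mathcal P_{\rm blk}$ and the converse for the Gaussian law.

### A. Achievability Proof

By (18) and the tail bound for $G$, the events $\{2\Upsilon+\mathcal E>n\eta^{3/2}\}$ and $\{|G|>\delta\sqrt n\}$ have total probability at most $\exp(-cn\eta^{3/2})$. Outside them, the event in (21) implies
$$\tilde M+(1+K\delta)\sqrt{V_0}\,|G|\ge(1-\delta)\mathsf Rn\eta.$$

Let $\lambda=\mathsf R\eta/v$, so that $\lambda A\to0$. The product $\prod_i(1+\lambda\beta_i(\xi_i-\mu_i))$ is positive and has mean one. Its logarithm is at least $\lambda\tilde M-(1+o(1))\lambda^2[\tilde M]/2$. Hence
$$\mathsf E[e^{\lambda\tilde M};\mathcal H_\delta]\le\exp\{(1+5\delta)\lambda^2V_1/2\}.$$
Also $\mathsf Ee^{u|G|}\le2e^{u^2/2}$. Since $G$ is independent of $W$, Chernoff's bound gives
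$$\mathrm P_{\rm e}\le2\exp\Big\{-(1-K\delta)\frac{\mathsf R^2n\eta^2}{2v}\Big\}+3\exp(-cn\eta^{3/2}).$$
The second term is negligible. Letting $\delta\to0$ proves achievability.

### B. Converse Proof

Apply (23) to the Gaussian law with $\kappa=n\eta^{3/2}$. All subtracted terms are $O(\exp(-n\eta^{3/2}))$. Put $r=\rho^*/(2v)$. By independence, for large $n$,
$$\Pr\{\jmath-\bar\imath\ge\kappa\}\ge\Pr\big\{\tfrac{k-1}2\log p\ge(1+\delta)r\mathsf Rn\eta\big\}\,\Pr\big\{n\mathsf C-\bar\imath\ge(1+\delta)(1-r)\mathsf Rn\eta\big\}.$$

We use the moderate deviations theorem [22, Theorem 3.7.1]. Consider a centered i.i.d. sum of variance $s^2$ whose summands have a finite moment generating function near zero. It exceeds $x$ with probability $\exp\{-(1+o(1))x^2/(2s^2)\}$ whenever $s\ll x\ll s^2$.

Apply this to $k(p-1)/2$, using $\log p\sim p-1$ near $1$, and to $n\mathsf C-\bar\imath$. Their variances are asymptotic to $rnv$ and $(1-r)nv$. The product above is therefore
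$$\exp\Big\{-(1+o(1))(1+\delta)^2\frac{\mathsf R^2n\eta^2}{2v}\Big\}.$$
Letting $\delta\to0$ completes the proof. ∎

## Appendix

### A. Proof of Lemma 5

Constants here may depend on $j$. Write $U=U_\varphi$, $U'=N\cos\varphi-a\sin\varphi$ and $\psi=\psi_{j,L}(U)$. Then $U_{\varphi\pm\theta}=U\cos\theta\pm U'\sin\theta$. For either sign, one of the companders with parameters $(j,L,t)$ and $(j,L,-t)$ satisfies
$$\|U_{\varphi\pm\theta}-F(U)\cos\theta\|^2=(m-2g_\theta)\sin^2\theta,\qquad g_\theta=t\cot\theta\,\frac{|\langle U',\psi\rangle|}{\sqrt m}-t^2\cot^2\theta\,\frac{\|\psi\|^2}{2m}.$$
If $g_\theta>0$, the angle in (13) is acute and its sine is at most $e^{-g_\theta/m}\sin\theta$. The triple is thus good with any $h\ge\max\{5,-\log w(F)\}$ and
$$g=\Big(ct\,\frac{|\langle U',\psi\rangle|}{\sqrt m}-Kt^2\,\frac{\|\psi\|^2}m\Big)^+.\tag{25}$$

Define
$$R_\varphi=\langle U',H_{j-1}(U)\rangle+\sin\varphi\cos^{j-1}\varphi\sum_iH_j(a_i).$$
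We claim that, for every real $\varphi$,
$$(\mathsf ER_\varphi^4)^{1/2}+\big(\mathsf E\|H_{j-1}(U)\|^4\big)^{1/2}\le K\sum_ia_i^{2j}.\tag{26}$$
Every fixed moment of $N_i$ is bounded uniformly in $a$, $i$ and $m$. Also $\sum_i(1+|a_i|)^{2j}\le K\sum_ia_i^{2j}$, because $\|a\|^2=m$. Minkowski's inequality then bounds the second term.

For the first term, begin by replacing $N$ with a standard Gaussian vector $\tilde N$. Mehler's identity states that
$$\mathsf EH_j(a_i\cos\varphi+\tilde N_i\sin\varphi)=\cos^j\varphi\,H_j(a_i).$$
Differentiating in $\varphi$ shows that $R_\varphi$ becomes a sum of independent centered terms. The $i$th has $L^4$ norm at most $K(1+|a_i|)^j$. Expanding the fourth moment gives the claimed bound in this case.

Now couple the vectors by $\tilde N=rN+r'a$, where $mr^2\sim\chi^2_{m-1}$ and $r'\sim\mathcal N(0,1/m)$. Both $r-1$ and $r'$ have $L^8$ norm at most $K/\sqrt m$. The $i$th term is a polynomial of degree at most $j$ in $(a_i,N_i)$. By the mean value theorem and Hölder's inequality, the replacement changes it by at most $Km^{-1/2}(1+|a_i|)^j$ in $L^4$. Summing and applying Cauchy–Schwarz proves (26).

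*Part (i).* Take $j=4$ and $L=0$, and put
$$\Lambda=1+\frac1m\sup_\varphi\big(R_\varphi^2+\|H_3(U_\varphi)\|^2\big).$$
The expression in parentheses is a nonnegative trigonometric polynomial of degree at most $8$. Its supremum is at most $17$ times its average, so (26) gives the moment bound on $\Lambda$.

On $\mathcal J$ we have $|\langle U',\psi\rangle|/\sqrt m\ge c|T(a)|-\sqrt\Lambda$ and $\|\psi\|^2\le m\Lambda$. Insert these in (25), using $t\sqrt\Lambda\le t^2\Lambda$. Finally, $1/w(F)=1088(1+t^2)\le e^{7+t}$.

*Part (ii).* If $|U_i|>L$, then $\max\{|a_i|,|N_i|\}\ge|U_i|/2>L/2$. Hence
$$|\psi_i-H_{j-1}(U_i)|^2\le KL^{-2}\big(a_i^{2j}\mathbf 1\{|a_i|>L/2\}+N_i^{2j}\big).$$
Clipping therefore changes $\mathsf E\langle U',\psi\rangle$ by at most $Km/L$. By (26), $\mathsf E|R_\varphi|\le KL^j\sqrt m$. For large $L$ and $m$, it follows that $|\mathsf E\langle U',\psi\rangle|\ge2c\delta m$.

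As a function of $N$, the inner product has Lipschitz constant at most $KL^j\sqrt m$. Concentration on the sphere [23, Theorem 5.1.4] says that a 1-Lipschitz function of $N$ deviates from its mean by $x$ with probability at most $2e^{-cx^2}$. Thus $|\langle U',\psi\rangle|\ge c\delta m$, except with probability $2\exp(-c\delta^2m/L^{2j})$.

Since $\|\psi\|^2\le KL^{2j}m$, the claim follows from (25) with $t=\lfloor c'\sqrt m/L^{2j}\rfloor$ and a small $c'=c'(j,\delta)$. The weight of this compander is at least $m^{-2}$ for large $m$. ∎

### B. Proof of Lemma 6

*Step 1: the probability of a match.* Let $\Psi$ be the probability that one reproduction codeword is within distortion $D$ of $s$. Define acute angles by
$$\sin^2\theta_0=(D-1/k)/\bar p_{\rm s},\qquad\sin\theta_1=e^{g_{\rm s}/k}\sin\theta_0.$$
For small $c_0$, they lie in a fixed compact subinterval of $(0,\pi/2)$, which we include in $\mathcal J$.

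Choose $l$ so that $r=\sqrt{k(1-D)}+l$ satisfies $0\le r-\sqrt{kp_{\rm s}}\cos\theta_0<1$. Then $|l|\le K(1+|y_{\rm s}|)$. A codeword (5) with shift $b_{\rm s}$, this $l$, and $\angle(a_{\rm s},F(U))\le\theta_0$ has squared distance from $s$ at most
$$kp_{\rm s}\sin^2\theta_0+\big(r-\sqrt{kp_{\rm s}}\cos\theta_0\big)^2\le kD.$$

Write $U=U_\varphi$ relative to $a_{\rm s}$, so that $\varphi$ and $N$ are independent. If $\varphi\le\theta_0$, the identity gives the required angle. If $\theta_0<\varphi\le\theta_1$ and the triple is good, use (13) with $\theta=\varphi$ and the minus sign. Each $(b,F,l)$ has probability at least its weight, so
$$\Psi\ge\tfrac12w(b_{\rm s})\,\omega(l)\,e^{-h}\,\Omega_k(\theta_1).$$
By (2) and $\log\bar p_{\rm s}\le\bar p_{\rm s}-1$, we get $\Psi\ge e^{-k\mathsf R-u}$, where
$$u=\tfrac k2(\bar p_{\rm s}-1)+\tfrac12\log k-\log w(b_{\rm s})-g_{\rm s}+h+K(1+|y_{\rm s}|).\tag{27}$$

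*Step 2: competing codewords.* Let $\bar X$ be a channel codeword independent of $Y$. A union bound over $(b,F)$ gives $\Pr\{\Xi(\bar X,Y)\le x\mid Y\}\le x$. Given $I$ and $X=X(I)$, a decoding error therefore has probability at most $\min\{1,\Xi(X,Y)/q(I)\}$.

The function $x\mapsto x+|x-k\mathsf R|/\sqrt n$ has slopes in $[0,2]$. Hence
$$1/q(I)\le3\sqrt n\,e^{k\mathsf R+u+|u|/\sqrt n}\max\{1,Ie^{-k\mathsf R-u}\}^2.$$
The index $I$ is geometric with $\mathsf EI^2\le2/\Psi^2$, so the last factor has mean at most $3$. It is independent of $X$. Jensen's inequality and the identity $\min\{1,e^x\}=\Pr\{x+\mathcal E\ge0\}$ give
$$\mathrm P_{\rm e}(s,z)\le\Pr\big\{k\mathsf R+u+|u|/\sqrt n+\tfrac12\log n+\log(9\,\Xi(X,Y))+\mathcal E\ge0\big\}.\tag{28}$$

*Step 3: the transmitted codeword.* Write $X=\sqrt P(\gamma a_{\rm c}+\sqrt{1-\gamma^2}N)$ and $G=-\sqrt n\,\gamma$. Then $G$ and $N$ are independent. Relative to $a_{\rm c}$, we have $(Y-b_{\rm c})^\circ=U_\varphi$ and $X=\sqrt P\,U_{\varphi+\theta}$. The angles depend only on $p=p_{\rm c}$ and $\gamma$, and
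$$\sin^2\theta=\frac{p(1-\gamma^2)}{P+p+2\gamma\sqrt{Pp}}.$$
For a small constant $\gamma_0$, the event $|\gamma|>\gamma_0$ has probability at most $2e^{-c_0n}$, after lowering $c_0$. If $|\gamma|\le\gamma_0$ and $p\in[p_0,2]$, both angles lie in a fixed compact subinterval of $(0,\pi/2)$, which we also include in $\mathcal J$.

The function $p\mapsto\frac12\log\frac p{P+p}$ is concave, with value $-\mathsf C$ and slope $\beta$ at $p=1$. Expanding in $\gamma$ gives
$$n\log\sin\theta\le-n\mathsf C+\beta n(p-1)+\sqrt{V_0}\,G+K(G^2+|Gy_{\rm c}|).$$
Since $\varphi$ is independent of $N$, the triple is good except with probability $\zeta$. When it is good, (2) and (13) yield
$$\log\Xi(X,Y)\le-n\mathsf C-\tfrac12\log n+\beta n(\bar p_{\rm c}-1)-\log w(b_{\rm c})-\tfrac{g_{\rm c}}2+\sqrt{V_0}\,G+K(h+G^2+|Gy_{\rm c}|).\tag{29}$$
If $p_{\rm c}<p_0$, the identity compander gives (29) with $g_{\rm c}=0$, because $\theta$ increases with $p$.

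Finally, (27) implies
$$|u|/\sqrt n\le K(h+|y_{\rm s}|)+\tfrac12\big(g_{\rm s}-\log w(b_{\rm s})\big).$$
Substituting this bound, (27) and (29) in (28) proves (15). ∎

### C. Proof of Lemma 7

Constants here may depend on $\delta$. In each part, apply Azuma's inequality to the sums of $\xi_i$, $\xi_i^2$ and $(\xi_i-\mu_i)^2$. Except with probability $Ke^{-cn/A^4}$, each is within $\delta m$ of the sum of its conditional means. On $\mathcal G_\delta$, the inequality $\sum\mu_i^2\ge(\sum\mu_i)^2/m$ then gives
$$\sum_i(\xi_i-\mu_i)^2\le m\big(3+3\delta-(1-2\delta)^2\big)\le2m(1+4\delta).$$
Hence $\Pr(\mathcal G_\delta\setminus\mathcal H_\delta)\le Ke^{-cn/A^4}$.

By (18) and Azuma's inequality, each of $\Upsilon,M_{\rm s},M_{\rm c}$ is at most $n\sqrt\eta$, except with probability $3e^{-cn\eta/A^2}$. Fix a sequence outside $\mathcal G_\delta$ that satisfies these three bounds. Then $p_{\rm s},p_{\rm c}\le1+K\sqrt\eta$ and $\nu\le Kn/A$, so the cost in (17) is $o(n)$. Choose a sufficiently small $\delta'<1-p_0$, depending on $\delta$. There are three cases.

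1. One of $p_{\rm s},p_{\rm c}$ is less than $1-\delta'$. Then (14) gives $\Sigma\le-cn$.
2. Both are at least $1-\delta'$, and $\nu>n/A^5$. Then (19) gives $\Sigma\le-cn/A^4$.
3. Both are at least $1-\delta'$, and $\nu\le n/A^5$. Then $\Sigma\le4n\sqrt\eta$, and in each part $\sum\xi_i^r=p^r\sum a_i^{2r}+o(n)$ for $r\le4$. Expand $a_i^{2r}$ in Hermite polynomials and note that $\sum H_2(a_i)=0$. Since the sequence is outside $\mathcal G_\delta$, some part has $|\sum H_j(a_i)|\ge\delta'm$ for some $j\in\{4,6,8\}$. Also $|a_i|\le\sqrt{2A}$. Lemma 5(ii), with $L=\lceil3\sqrt A\rceil$, gives a gain of at least $cn/A^8$ in that part.

In every case, Lemma 6 applies with
$$\Sigma-\tfrac12(g_{\rm s}+g_{\rm c})\le-cn/A^8,\qquad h\le K\log n,\qquad\zeta\le2e^{-cn/A^8}.$$
If $|G|\le\sqrt n\,\eta^{1/4}$ and $\mathcal E\le n\sqrt\eta$, all other terms in the event in (15) are $O(n\eta^{1/4})=o(n/A^8)$. That event then cannot occur, so $\mathrm P_{\rm e}(s,z)\le Ke^{-n\sqrt\eta/2}$.

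Each exceptional probability above is $o(\exp(-n\eta^{3/2}))$, which proves the lemma. ∎

### D. Proof of (22)

Work on $\mathcal G_\delta$. The constants below do not depend on $\delta$. Put
$$x=\frac{\Theta-M}{\sqrt{V_0}},\qquad x'=\frac{\Theta-M}{\sqrt{V-[M]}},\qquad T=|T(a_{\rm s})|+|T(a_{\rm c})|.$$
Thus $u(M,[M])=Q(x')$ and $|x|\le2|x'|$.

In each part, $|mp-\sum\xi_i|\le A\nu$. Also $|M_{\rm s}|+|M_{\rm c}|=2M_{\rm s}^++2M_{\rm c}^+-M$. By (20), these facts give
$$y_{\rm s}^2+y_{\rm c}^2\le K(x^2+\mathcal R_2)+o(1)A\nu.\tag{30}$$
The identity
$$\sum_i\big((pa_i^2-1)^2-2\big)=p^2\sqrt m\,T(a)+m(3p+1)(p-1)$$
shows that
$$|[M]-V_1|\le K\sqrt n\,(T+|y_{\rm s}|+|y_{\rm c}|)+KA^2\nu.$$
Since $|x-x'|\le K|x|\,|[M]-V_1|/n$, we obtain for $|x|\le\log n$
$$\sqrt{V_0}\,|x-x'|\le K(|x|T+x^2+\mathcal R_2)+o(1)A\nu.\tag{31}$$

Let $t=O(\log n)$ be a nonnegative integer. By (20), Lemma 5(i) applies in both parts with $\mathsf E\Lambda^2\le K$. In the source part, $\Lambda\le K$ with probability at least $1/2$. We may therefore use Lemma 6 with $\zeta=0$, $h=7+t$ and
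$$g_{\rm s}=(ct|T(a_{\rm s})|-Kt^2)^+,\qquad g_{\rm c}=(ct|T(a_{\rm c})|-Kt^2\Lambda)^+.$$
Here $g_{\rm s}=O(\sqrt n\log n)$, and $\Lambda=\Lambda(a_{\rm c},N)$ is independent of $G$.

Apply (16), (19) and (30), and remove $\mathcal E$ using the Lipschitz property of $Q$. The result is
$$\mathrm P_{\rm e}(W)\le\mathsf E\,Q\Big(x+\frac{ctT+\beta A\nu/4-K(t^2\Lambda+x^2+\mathcal R_2)}{\sqrt{V_0}}\Big)+\frac K{\sqrt n},\tag{32}$$
where the expectation is over $\Lambda$. We distinguish three ranges of $x$.

If $x<-\log n$, then $Q(x')\ge1-1/\sqrt n$, and (22) is trivial.

If $x>\log n$, take $t=0$. Since $x\le K\delta\sqrt n+Kn^{1/4}$, a small $\delta$ ensures $Kx^2/\sqrt{V_0}\le x/2$. Then (32) is at most $Q(x/2)+K\mathcal R_2/\sqrt n$, which implies (22).

If $|x|\le\log n$, take $t=\lceil K'|x|\rceil$, with $K'$ large enough that $ctT$ covers the term $K|x|T$ in (31). Then
$$\mathrm P_{\rm e}(W)\le\mathsf E\,Q(x'-d)+K\mathcal R_2/\sqrt n,\qquad d=K(1+x^2)\Lambda/\sqrt n.$$
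We have $\Pr\{d>1\}\le K(\log n)^4/n$. When $d\le1$, the decay of the normal density and $|x|\le2|x'|$ give
$$Q(x'-d)-Q(x')\le K\Lambda/\sqrt n.$$
Taking expectations proves (22). ∎

### E. Proof of Theorem 3

We show that, with probability tending to one, Lemma 6 applies with $h=O(\log n)$, $\zeta\to0$ and
$$\Sigma-\tfrac12(g_{\rm s}+g_{\rm c})\le-c_2n.\tag{33}$$
Here $c_2>0$ depends only on $P$, $D$ and the marginals. The remaining terms on the left of the event in (15) are $O_{\Pr}(\sqrt n)$. The theorem then follows with $\rho=\rho^*+\min\{\rho^*,c_2/(2\mathsf R)\}$.

Choose a part whose generic letter $W_0$ is not $\mathcal N(0,1)$. In the other part, use zero shift and zero gain. By the law of large numbers, that part contributes at most $o_{\Pr}(n)$ to $\Sigma$. There are three cases for $W_0$.

*Case 1: $\mathsf EW_0^2<1$.* Zero shift and zero gain give (33).

*Case 2: $\mathsf EW_0^2=1$ and all moments are finite.* The normal law is determined by its moments, so $\mathsf EH_j(W_0)\ne0$ for some $j\ge1$. Use zero shift and a sufficiently large fixed $L$. By the law of large numbers, the hypotheses of Lemma 5(ii) hold with probability tending to one. The resulting gain is linear in $n$, which gives (33).

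*Case 3: $\mathsf EW_0^2=1$ and some moment is infinite.* There is $r$ such that $\pi_A:=\Pr\{W_0^2>A\}\ge A^{-r}$ for arbitrarily large $A$. Fix such an $A$, shift the outliers as in Section IV-A, and put $d_A=\mathsf E[W_0^2;W_0^2>A]>0$.

For large $A$, the residual power $p$ converges to a limit in $(p_0,\,1-d_A/2]$. By (3), $-m^{-1}\log w(b)$ converges to a limit no larger than
$$\pi_A\log(e/\pi_A)+\mathsf E[\log(20W_0^2);W_0^2>A]\le K(1+r)\frac{\log A}A\,d_A.$$
For sufficiently large $A$, the power reduction in (14) exceeds twice this cost. This gives (33) with zero gains. ∎
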